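\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\D}[1]{\mathbf{D}_{#1}}
\newcommand{\Ck}[1]{\mathbf{C}_{#1}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\ecl}{\mathsf{ecl}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\vp}{\varphi}
\newcommand{\logic}{\textbf{CMAEL(CD)}}

\title{A short correctness proof for the tableau procedure for
coalitional common and distributed knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Ajspur, Goranko and Shkatov gave an incremental tableau procedure, with
restricted analytic cuts, that decides satisfiability in the epistemic
logic \logic\ in exponential time. We give a short, self-contained proof
of their theorem for the same procedure. A Hintikka structure is turned
into a model in one step: the bit recording whether $\D{A}\vp$ belongs
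to a label is split into parity shares, one for each member of $A$. No
pseudo-models, unravellings or bisimulations are needed, and the model
obtained from an open tableau has exponential size.
\end{abstract}
\keywords{epistemic logic, distributed knowledge, common knowledge,
tableau, analytic cut}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Common and distributed knowledge are the two standard notions of group
knowledge in multiagent epistemic logic~\cite{FHMV}. The logic \logic\
has both operators for every coalition of agents. Each causes its own
difficulty for a tableau method. Common knowledge creates eventualities,
whose fulfilment must not be postponed forever. Distributed knowledge is
interpreted by an intersection of equivalence relations, and closing the
edges of a tableau into equivalence relations can make these
intersections too large.

\subsection{The decision procedure and its correctness}

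Ajspur, Goranko and Shkatov~\cite{AGS} designed a tableau procedure for
\logic, which we recall in Section~\ref{sec:tableau}. Their results are
collected in the following theorem.

\begin{theorem}\label{thm:main}
Let $\Theta$ be a finite set of formulae of total length $n$, mentioning
at most $k\geq1$ agents. The following are equivalent:
\begin{enumerate}
\item $\Theta$ is satisfiable in a model;
\item $\Theta$ is satisfiable in a Hintikka structure;
\item the final tableau for $\Theta$ is open.
\end{enumerate}
The procedure terminates in $2^{O(kn)}$ steps, and an open tableau
yields a model of $\Theta$ with $2^{O(kn)}$ worlds.
\end{theorem}

The bound on the model is a small addition: a finite model is announced
in~\cite{AGS}, but the construction given there produces an infinite
tree. Our proof of the theorem relies on no outside result.

\subsection{Related work and comparison}

The procedure, the Hintikka structures and the division of the proof
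into soundness and completeness come from~\cite{AGS}, which follows the
tradition of Pratt~\cite{Pratt} and Wolper~\cite{Wolper}. We know of no
other correctness proof for this procedure.

The main simplification is in the construction of models.
In~\cite{AGS} a Hintikka structure is first closed into a
\emph{pseudo-model}, in which each coalition has a primitive relation,
and a truth lemma is proved. Following Fagin, Halpern and
Vardi~\cite{FHV}, the pseudo-model is then unravelled along maximal
paths. The relations of the resulting tree are analysed, and truth is
transferred by a bisimulation.

Two shortcuts are known from work on axiomatic completeness. W\'ang and
{\AA}gotnes~\cite{WA} build the tree directly from paths of maximal
consistent sets. Their model is infinite, and its relations are still
analysed through common initial segments of paths. Balbiani and van
Ditmarsch~\cite{BD} (see also~\cite{BDL}) replace the tree by a product
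of a pseudo-model with a set of functions, whose values are added by
symmetric difference. This is a form of the copying method of the Sofia
school~\cite{GP,Vak}, and it is the closest precedent for our
construction. The device of splitting a value into summands is the usual
additive secret sharing, and S.~Wang~\cite{Wang} also uses it in a
representation theorem for a logic of secrecy.

Thus the parity idea is not new. Our contribution is to apply it to the
\emph{membership of formulae in labels}. The relations of the Hintikka
structure then play no part in the definition of the model, and the
pseudo-model and the transfer step both disappear. What has to be
checked about the new relations is the short Lemma~\ref{lem:shares}.

The rest of the proof streamlines arguments of~\cite{AGS} by means of
one notion, that of an \emph{$A$-local} formula. It turns the four side
conditions on cuts into one, and the case analysis that justifies them
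into a single argument (Lemma~\ref{lem:cut}). For soundness we follow an
arbitrary walk in a model, rather than a shortest one, using a single
lemma on expansions. Analytic cuts for distributed knowledge have
recently been studied in sequent calculi by Murai, Liu and
Sano~\cite{MLS}, through pseudo-models and without common knowledge.

\subsection{Structure of the paper}

Section~\ref{sec:logic} defines the logic. Section~\ref{sec:hintikka}
proves that items 1 and 2 of Theorem~\ref{thm:main} are equivalent.
Section~\ref{sec:tableau} states the procedure, and
Section~\ref{sec:correct} proves $1\Rightarrow3\Rightarrow2$. The two
bounds are proved in Section~\ref{sec:complexity}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Syntax and semantics}\label{sec:logic}

Fix a set of atoms and a finite non-empty set $\Sigma$ of agents. A
\emph{coalition} is a non-empty subset of $\Sigma$, and $A,B,E$ always
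denote coalitions. In subscripts we write $a$ for $\{a\}$. Formulae are
given by
\[
\vp ::= p \mid \neg\vp \mid (\vp\wedge\vp) \mid \D{A}\vp \mid \Ck{A}\vp .
\]
A formula $\neg\Ck{A}\vp$ is called an \emph{eventuality}.

\begin{definition}
A \emph{model} consists of a non-empty set of worlds, an equivalence
relation $\sim_a$ on it for each $a\in\Sigma$, and a set of true atoms
for each world. Put ${\sim_A}=\bigcap_{a\in A}{\sim_a}$. An
\emph{$A$-walk} is a sequence
$w_0\sim_{a_0}w_1\sim_{a_1}\cdots\sim_{a_{m-1}}w_m$ with $m\geq0$ and
all $a_i\in A$. Truth is defined by the usual Boolean clauses and:
\begin{itemize}
\item $w\Vdash\D{A}\vp$ iff $v\Vdash\vp$ whenever $w\sim_A v$;
\item $w\Vdash\Ck{A}\vp$ iff $v\Vdash\vp$ whenever some $A$-walk leads
from $w$ to $v$.
\end{itemize}
A set of formulae is \emph{true at $w$} if all its members are. It is
\emph{satisfiable} if it is true at some world of some model.
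\end{definition}

The $\alpha$- and $\beta$-formulae and their \emph{components} are as
follows.
\[
\begin{array}{l|l}
\alpha\text{-formula}\; & \;\text{components}\\ \hline
\neg\neg\vp & \;\vp\\
\vp\wedge\psi & \;\vp,\ \psi\\
\D{A}\vp & \;\D{A}\vp,\ \vp\\
\Ck{A}\vp & \;\vp,\ \D{a}\Ck{A}\vp\ (a\in A)
\end{array}
\qquad
\begin{array}{l|l}
\beta\text{-formula}\; & \;\text{components}\\ \hline
\neg(\vp\wedge\psi) & \;\neg\vp,\ \neg\psi\\
\neg\Ck{A}\vp & \;\neg\vp,\ \neg\D{a}\Ck{A}\vp\ (a\in A)
\end{array}
\]

\begin{definition}
The \emph{$A$-local} formulae are the formulae $\D{B}\psi$ with
$B\subseteq A$ and the formulae $\Ck{B}\psi$ with
$B\cap A\neq\emptyset$.
\end{definition}

\begin{lemma}\label{lem:sem}
The following hold in every model.
\begin{enumerate}
\item[(a)] If $w\sim_A v$, then $w$ and $v$ agree on all $A$-local
formulae.
\item[(b)] If $w\Vdash\neg\Ck{A}\vp$, then
$w\Vdash\neg\D{a}\Ck{A}\vp$ for every $a\in A$.
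\item[(c)] An $\alpha$-formula is equivalent to the conjunction of its
components, and a $\beta$-formula to their disjunction.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $B\subseteq A$, then $w$ and $v$ have the same $\sim_B$-class. If
$B\cap A\neq\emptyset$, then $B$-walks from $w$ and from $v$ reach the
same worlds. Item (b) and the $\D{A}$ case of (c) hold by reflexivity.
The formula $\Ck{A}\vp$ implies $\vp$ by the walk of length $0$, and
implies $\D{a}\Ck{A}\vp$ for $a\in A$ by (a). The converse is (b). The
remaining cases follow by Boolean reasoning. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hintikka structures for \logic}\label{sec:hintikka}

\subsection{Fully expanded sets and Hintikka structures}

A set of formulae is \emph{patently inconsistent} if it contains some
formula together with its negation. It is \emph{fully expanded} if it is
not patently inconsistent, contains all components of each of its
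$\alpha$-formulae, and contains some component of each of its
$\beta$-formulae.

\begin{definition}
A \emph{Hintikka structure} consists of a non-empty set $S$ of states, a
binary relation $R_A$ on $S$ for each coalition $A$, and a set of
formulae $H(s)$, the \emph{label}, for each $s\in S$, such that:
\begin{description}
\item[(H1)] every label is fully expanded;
\item[(H2)] if $\neg\D{A}\vp\in H(s)$, then $\neg\vp\in H(t)$ for some
$t$ with $sR_At$;
\item[(H3)] if $sR_At$ and $B\subseteq A$, then $\D{B}\psi\in H(s)$ iff
$\D{B}\psi\in H(t)$;
\item[(H4)] if $\neg\Ck{A}\vp\in H(s)$, then $\neg\vp\in H(t)$ for some
$t$ reachable from $s$ in zero or more steps along relations $R_B$ with
$B\subseteq A$.
\end{description}
A set $\Theta$ is \emph{satisfiable} in the structure if
$\Theta\subseteq H(s)$ for some $s$.
\end{definition}

\subsection{Equivalence of Hintikka structures and models}
\label{sec:model}

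Fix a Hintikka structure. Call $\delta=\D{A}\vp$ a \emph{box} if it is a
member of some label. We want $A$, but no coalition that omits a member
of $A$, to be able to recover from the data we add whether $\delta$ is
in the current label. So we give each member of $A$ one bit and store
the answer in the sum of these bits.

Define a model $\mathcal M$ as follows. A world is a pair $(s,x)$, where
$s\in S$ and $x$ assigns a bit $x(\delta,a)$ to every box
$\delta=\D{A}\vp$ and every $a\in A$, in such a way that
\begin{equation}\label{eq:parity}
\delta\in H(s)\quad\text{iff}\quad\sum_{a\in A}x(\delta,a)\ \text{ is odd.}
\end{equation}
Each agent sees exactly her own bits:
\[
(s,x)\sim_a(t,y)\quad\text{iff}\quad x(\delta,a)=y(\delta,a)
\ \text{ for all $\delta$ for which these are defined.}
\]
This is an equivalence relation. The atoms true at $(s,x)$ are those in
$H(s)$. As coalitions are non-empty, each $s\in S$ occurs in some world.

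\begin{lemma}\label{lem:shares}
Let $(s,x)$ be a world of $\mathcal M$.
\begin{enumerate}
\item[(a)] If $(s,x)\sim_A(t,y)$ and $\D{A}\vp\in H(s)$, then
$\D{A}\vp\in H(t)$.
\item[(b)] If $sR_At$, then $(s,x)\sim_A(t,y)$ for some world $(t,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\delta=\D{A}\vp$, the sum in \eqref{eq:parity} is the same for
$x$ and $y$.

(b) For each box $\delta=\D{B}\psi$ lying in exactly one of $H(s)$ and
$H(t)$, condition (H3) provides an agent $b\in B\setminus A$. Flip the
bit $x(\delta,b)$. The resulting $y$ satisfies \eqref{eq:parity} for
$t$, and no bit of a member of $A$ has changed. \qed
\end{proof}

\begin{theorem}\label{thm:hintikka}
A set of formulae is satisfiable in a model iff it is satisfiable in a
Hintikka structure.
\end{theorem}

\begin{proof}
A model becomes a Hintikka structure if we take $R_A={\sim_A}$ and label
each world with the formulae true there. Conditions (H1) and (H3) hold
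by Lemma~\ref{lem:sem}, and (H2) and (H4) by the definition of truth.

For the converse we show, by induction on $\chi$, that for every world
$w=(s,x)$ of $\mathcal M$,
\[
\chi\in H(s)\ \text{ implies }\ w\Vdash\chi,
\qquad
\neg\chi\in H(s)\ \text{ implies }\ w\nVdash\chi .
\]
Atoms, negations and conjunctions are immediate from (H1). In each modal
case we locate $\vp$ or $\neg\vp$ in the appropriate labels, and the
induction hypothesis for $\vp$ finishes the case.
\begin{itemize}
\item Let $\D{A}\vp\in H(s)$ and $w\sim_A(t,y)$. Then $H(t)$ contains
$\D{A}\vp$ by Lemma~\ref{lem:shares}(a), and hence $\vp$.
\item Let $\neg\D{A}\vp\in H(s)$. By (H2) and Lemma~\ref{lem:shares}(b)
there is a world $(t,y)\sim_A w$ with $\neg\vp\in H(t)$.
\item Let $\Ck{A}\vp\in H(s)$ and $w\sim_a(t,y)$ with $a\in A$. Then
$\D{a}\Ck{A}\vp$ is in $H(s)$, and so in $H(t)$ by
Lemma~\ref{lem:shares}(a). Hence $\Ck{A}\vp\in H(t)$. Thus $\Ck{A}\vp$,
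and with it $\vp$, is in every label met on an $A$-walk from $w$.
\item Let $\neg\Ck{A}\vp\in H(s)$. Lift the path given by (H4) one step
at a time, using Lemma~\ref{lem:shares}(b). A $\sim_B$-step with
$B\subseteq A$ is a $\sim_a$-step for some $a\in A$. So we get an
$A$-walk from $w$ to a world $(t,y)$ with $\neg\vp\in H(t)$. \qed
\end{itemize}
\end{proof}

\begin{example}
Let $H(s)=\{\D{\{a,b\}}p,\ p,\ \neg\D{a}p,\ \neg\D{b}p\}$ and
$H(t)=\{\neg p\}$, with $R_a=R_b=\{(s,t)\}$ and no other edges. Closing
$R_a$ and $R_b$ into equivalence relations would falsify
$\D{\{a,b\}}p$ at $s$. This formula is the only box, and $\mathcal M$ is
the cycle
\[
(s,10)\sim_a(t,11)\sim_b(s,01)\sim_a(t,00)\sim_b(s,10),
\]
where the bit of $a$ is written first. Together the two agents can tell
$s$ from $t$, and neither can alone.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The tableau procedure}\label{sec:tableau}

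This section restates the procedure of~\cite{AGS} in terms of locality.
For a set of formulae $\Phi$, put
\[
\Phi^A=\{\D{B}\psi\in\Phi\mid B\subseteq A\}\ \cup\
\{\neg\kappa\in\Phi\mid\kappa\text{ is $A$-local}\}.
\]

\subsection{Cut-saturated expansions}

To expand a finite set $\Gamma$, start with the family $\{\Gamma\}$ and
apply the following operations to its members $\Phi$ for as long as
possible.
\begin{description}
\item[($\alpha$)] If an $\alpha$-formula in $\Phi$ has a component
outside $\Phi$, replace $\Phi$ by its union with all the components of
that formula.
\item[($\beta$)] If a $\beta$-formula in $\Phi$ has no component in
$\Phi$, replace $\Phi$ by the sets $\Phi\cup\{\gamma\}$, one for each
component $\gamma$.
\item[($\beta'$)] If $\neg\Ck{A}\vp\in\Phi$ has a component in $\Phi$
but $\neg\vp\notin\Phi$, add $\Phi\cup\{\neg\vp\}$ to the family and
keep $\Phi$. This is done at most once for the same set and
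formula.\footnote{This convention is implicit in~\cite{AGS}. We use it
only for termination and the running time.}
\item[(cut)] If $\Phi$ contains some $\neg\D{A}\vp$, and $\kappa$ is an
$A$-local subformula of a member of $\Phi^A$ with
$\kappa,\neg\kappa\notin\Phi$, replace $\Phi$ by $\Phi\cup\{\kappa\}$
and $\Phi\cup\{\neg\kappa\}$.
\end{description}
Patently inconsistent sets, $\Gamma$ included, are discarded at once.
The eventualities of $\Gamma$ have \emph{priority}: while ($\beta$)
applies to one of them in $\Phi$, only eventualities of $\Gamma$ may be
processed in $\Phi$. Otherwise the order is arbitrary. The final family
is denoted by $\CS(\Gamma)$. Its members include $\Gamma$ and are fully
expanded, and (cut) applies to none of them.

The side condition of (cut) is exactly the disjunction of the conditions
$C_{11}$, $C_{12}$, $C_{21}$, $C_{22}$ of~\cite[Section~5.2]{AGS}. Their
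first index says whether $\kappa$ is a $\mathbf D$- or a
$\mathbf C$-formula. Their second says whether the member of $\Phi^A$ is
a possibly negated $\mathbf D$-formula or an eventuality.

Let $\Sub(\Gamma)$ be the set of subformulae of members of $\Gamma$, and
put
\begin{align*}
\cl(\Gamma)&=\Sub(\Gamma)\cup
\{\D{a}\Ck{A}\vp\mid\Ck{A}\vp\in\Sub(\Gamma),\ a\in A\},\\
\ecl(\Gamma)&=\cl(\Gamma)\cup\{\neg\psi\mid\psi\in\cl(\Gamma)\}.
\end{align*}
The set $\cl(\Gamma)$ is closed under subformulae. Hence none of the
four operations leads out of $\ecl(\Gamma)$, and every member of
$\CS(\Gamma)$ is a subset of $\ecl(\Gamma)$.

\subsection{Construction and prestate elimination}

For a set $\Delta$ and a formula $\chi=\neg\D{A}\vp\in\Delta$, put
\[
\Gamma(\Delta,\chi)=\{\neg\vp\}\cup(\Delta^A\setminus\{\chi\}).
\]
The construction begins with the input $\Theta$ as its only
\emph{prestate}, and applies two rules until nothing new is produced.
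\begin{description}
\item[(SR)] For each prestate $\Gamma$, compute $\CS(\Gamma)$ once and
make its members \emph{states}.
\item[(DR)] For each state $\Delta$ and each
$\chi=\neg\D{A}\vp\in\Delta$, make $\Gamma(\Delta,\chi)$ a prestate.
\end{description}
Equal states are identified, and so are equal prestates. The prestates
are then removed. The \emph{initial tableau} consists of the states,
with an arrow $\Delta\xrightarrow{\chi}\Delta'$ for each
$\Delta'\in\CS(\Gamma(\Delta,\chi))$.

\subsection{State elimination}

An eventuality $\xi=\neg\Ck{A}\vp$ is \emph{realized} at $\Delta$ if the
current tableau has a path $\Delta=\Delta_0\to\cdots\to\Delta_m$, with
$m\geq0$, such that $\neg\vp\in\Delta_m$, $\xi\in\Delta_i$ for $i<m$,
and each arrow is marked by some $\neg\D{a}\psi$ with $a\in A$. The
following rules are applied, in any order, until neither applies.
\begin{description}
\item[(E1)] Remove a state that contains some $\chi=\neg\D{A}\vp$ but
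has no $\chi$-arrow to a remaining state.
\item[(E2)] Remove a state that contains an eventuality not realized at
it.
\end{description}
What remains is the \emph{final tableau}. It is \emph{open} if one of
its states includes $\Theta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soundness and completeness of the tableau}\label{sec:correct}

\subsection{Soundness}

Fix a model. We show that states true somewhere in it are never removed.
The one delicate point is that a state may have postponed an eventuality
through an agent who does not help to realize it. The next lemma lets us
choose the agent afresh after each step.

\begin{lemma}\label{lem:steer}
If $\Gamma$ is true at $w$, then some $\Delta\in\CS(\Gamma)$ is true at
$w$. Suppose further that $\Gamma$ contains $\xi=\neg\Ck{A}\vp$ but no
formula $\neg\D{a}\Ck{A}\vp$, and that $\gamma$ is a component of $\xi$
true at $w$. Then $\Delta$ can be chosen to contain $\gamma$ or
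$\neg\vp$.
\end{lemma}

\begin{proof}
Follow one member $\Phi$ of the family, beginning with $\Gamma$.
Whenever $\Phi$ is replaced, pass to a replacement that is true at $w$.
One exists by Lemma~\ref{lem:sem}(c), or by excluded middle in the case
of (cut), and a true set is never discarded. We end with the required
$\Delta$.

For the second claim, make the following choices when ($\beta$) is
applied to an eventuality. For $\xi$, add $\gamma$. For any other
eventuality $\neg\Ck{B}\psi$, add $\neg\D{b}\Ck{B}\psi$ for some
$b\in B$. This formula is true at $w$ by Lemma~\ref{lem:sem}(b), and is
not of the form $\neg\D{a}\Ck{A}\vp$. By priority, $\Phi$ undergoes no
other replacements until it contains a component of $\xi$. So the first
such component to appear is $\gamma$ or $\neg\vp$. \qed
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Theta$ is satisfiable, then its final tableau is open.
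\end{theorem}

\begin{proof}
Take a model in which $\Theta$ is true somewhere, and call a state
\emph{true} if it is true at some world of that model. By
Lemma~\ref{lem:steer}, some true state includes $\Theta$. So it suffices
to show that, while all true states are present, neither rule removes a
true state. Lemma~\ref{lem:sem}(a) gives the following fact.
\begin{quote}
$(*)$\quad If $\Delta$ is true at $w$, $\chi=\neg\D{A}\vp\in\Delta$, and
$w\sim_A v\Vdash\neg\vp$, then $\Gamma(\Delta,\chi)$ is true at $v$.
\end{quote}
Let $\Delta$ be a state true at $w$.

\smallskip\noindent\textbf{(E1)}
If $\chi=\neg\D{A}\vp\in\Delta$, then a world $v$ as in $(*)$ exists. By
Lemma~\ref{lem:steer}, $\Delta$ has a $\chi$-arrow to a true state.

\smallskip\noindent\textbf{(E2)}
Let $\xi=\neg\Ck{A}\vp\in\Delta$, and write $\xi_a$ for
$\neg\D{a}\Ck{A}\vp$. If $\neg\vp\in\Delta$, then $\xi$ is realized.
Otherwise $\xi_{a_0}\in\Delta$ for some $a_0\in A$. As $w\Vdash\xi$,
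there is an $A$-walk
\[
w=w_0\sim_{a_0}w_1\sim_{a_1}\cdots\sim_{a_{m-1}}w_m\Vdash\neg\vp,
\qquad m\geq1,
\]
whose first agent is this $a_0$: just prefix the step $w\sim_{a_0}w$ to
any witnessing walk. By Lemma~\ref{lem:sem}(a,b), $\xi$ and all $\xi_a$
with $a\in A$ are true at every $w_i$. Put $\gamma_i=\xi_{a_i}$ for
$i<m$, and $\gamma_m=\neg\vp$.

We build a path $\Delta=\Delta_0,\Delta_1,\dots$ in which $\Delta_i$ is
true at $w_i$, contains $\xi$, and contains $\gamma_i$ or $\neg\vp$. We
stop as soon as $\neg\vp\in\Delta_i$, which happens at $i=m$ at the
latest. Until then $\xi_{a_i}\in\Delta_i$, and the prestate
$\Gamma=\Gamma(\Delta_i,\xi_{a_i})$ is true at $w_{i+1}$ by $(*)$. It
contains $\xi$. It contains no $\xi_a$, because $\xi_{a_i}$ is left out
by definition, and $\D{a}\Ck{A}\vp$ is not $\{a_i\}$-local for
$a\neq a_i$. So Lemma~\ref{lem:steer}, with $\gamma=\gamma_{i+1}$, gives
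$\Delta_{i+1}\in\CS(\Gamma)$. The resulting path consists of true states
and realizes $\xi$. \qed
\end{proof}

\subsection{Completeness}

By Theorem~\ref{thm:hintikka}, it is enough to see that an open final
tableau is a Hintikka structure. Only (H3) needs an argument, and this
is where the cuts are used.

\begin{lemma}\label{lem:cut}
Let $\Delta\xrightarrow{\chi}\Delta'$, where $\chi=\neg\D{A}\vp$, and
let $B\subseteq A$. Then $\D{B}\psi\in\Delta$ iff
$\D{B}\psi\in\Delta'$.
\end{lemma}

\begin{proof}
Put $\Gamma=\Gamma(\Delta,\chi)$. If $\D{B}\psi\in\Delta$, then
$\D{B}\psi\in\Gamma\subseteq\Delta'$.

Conversely, let $\D{B}\psi\in\Delta'$, so that
$\D{B}\psi\in\cl(\Gamma)$. If $\D{B}\psi\in\Sub(\Gamma)$, put
$\kappa=\D{B}\psi$. Otherwise $\D{B}\psi=\D{b}\Ck{E}\varepsilon$ with
$b\in E$ and $\Ck{E}\varepsilon\in\Sub(\Gamma)$, and we put
$\kappa=\Ck{E}\varepsilon$. Either way, $\kappa$ is an $A$-local member
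of $\Sub(\Gamma)$, and a fully expanded set contains $\kappa$ iff it
contains $\D{B}\psi$. Thus $\kappa\in\Delta'$, and we must show that
$\kappa\in\Delta$.

Since $\chi\in\Delta^A$, we have
$\Sub(\Gamma)\subseteq\Sub(\Delta^A)\cup\{\neg\vp\}$, and so
$\kappa\in\Sub(\Delta^A)$. As (cut) does not apply to $\Delta$, this
state contains $\kappa$ or $\neg\kappa$. Suppose that it contains
$\neg\kappa$, so that $\neg\kappa\in\Delta^A$. If $\neg\kappa\neq\chi$,
then $\neg\kappa\in\Gamma\subseteq\Delta'$. If $\neg\kappa=\chi$, then
$\D{A}\vp\in\Delta'$, and $\Delta'$ contains both $\vp$ and $\neg\vp$.
In both cases $\Delta'$ is patently inconsistent, which is impossible.
\qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If the final tableau for $\Theta$ is open, then $\Theta$ is satisfiable
in a Hintikka structure, and hence in a model.
\end{theorem}

\begin{proof}
Take the states of the final tableau, with $H(\Delta)=\Delta$. Let
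$\Delta R_A\Delta'$ hold if some arrow from $\Delta$ to $\Delta'$ is
marked by a formula $\neg\D{A}\vp$. States are fully expanded, which is
(H1). Condition (H2) holds because (E1) no longer applies and the target
of a $\neg\D{A}\vp$-arrow contains $\neg\vp$. Condition (H3) is
Lemma~\ref{lem:cut}, and (H4) holds because (E2) no longer applies. Now
apply Theorem~\ref{thm:hintikka}. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complexity and size of models}\label{sec:complexity}

Let $n$ and $k$ be as in Theorem~\ref{thm:main}. Every set produced by
the procedure lies within $\ecl(\Theta)$, which has at most $e=2(k+1)n$
members, of which at most $n$ are eventualities. So there are at most
$2^e$ states and at most $2^e$ prestates.

In the computation of one family $\CS(\Gamma)$, operation ($\beta'$) is
used at most $n2^e$ times. The set $\Gamma$, and each set added by
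($\beta'$), is the root of a tree of replacements. Sets grow strictly
along a branch, so branches have length at most $e$. On a branch each
eventuality is split at most once, into at most $k+1$ sets, and every
other replacement produces at most two sets. Each tree therefore has at
most $(e+1)(k+1)^n2^e=2^{O(kn)}$ nodes. State elimination takes at most
$2^e+1$ rounds, each requiring an inspection of the arrows and one
reachability computation per eventuality. The total time is $2^{O(kn)}$.
This is the bound of~\cite{AGS}. With at least two agents the problem is
EXPTIME-hard~\cite{HM}.

Finally, let $\mathcal M$ be the model of Section~\ref{sec:model} built
from an open final tableau. Over a given state, \eqref{eq:parity} leaves
$2^{|A|-1}$ choices for the bits of a box $\D{A}\vp$. Every box with
$|A|>1$ is in $\Sub(\Theta)$, so there are at most $n$ of them. Hence
$\mathcal M$ has at most $2^e\cdot2^{(k-1)n}=2^{O(kn)}$ worlds. Together
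with Theorems~\ref{thm:hintikka}, \ref{thm:sound}
and~\ref{thm:complete}, this proves Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

The proof shows what each feature of the procedure is for. Priority of
eventualities is used only in Lemma~\ref{lem:steer}. The cuts are needed
only in Lemma~\ref{lem:cut}, and allowing further cuts on modal
subformulae affects no argument. Operation ($\beta'$) is never needed,
so it can be dropped from the procedure. The model construction uses
only (H1)--(H4), and therefore applies to any variant of the procedure
that produces Hintikka structures.

\end{document}
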